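\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sG}{\mathsf G}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\rr}{\bm r}
\newcommand{\ee}{\bm e}
\newcommand{\ff}{\bm f}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
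\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Optimal decay of eigenvector overlaps without mean-field structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a centred $n\times n$ random matrix with $\E XX^*=\E X^*X=1$ and $\E X^2\approx0$. We prove that unit eigenvectors with eigenvalues $\sigma,\sigma'$ satisfy $|\langle \rr,\rr'\rangle|^2\le(\log n)^{C}/(W|\sigma-\sigma'|^2)$, simultaneously in the whole spectrum, in two settings: independent entries bounded by $W^{-1/2}$, and jointly Gaussian entries whose covariance has norm at most $1/W$. No geometry, mixing or decay of correlations is assumed, and $W$ may be a power of $\log n$. Up to the logarithm, the bound is optimal in this class for every $W$. Thus the inverse-square law that Cipolloni, Erd\H os and Xu proved for i.i.d.\ matrices also governs band, sparse and correlated matrices. The main tool is a two-resolvent bound in operator norm, obtained from a single martingale flow and without Green function comparison.
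\end{abstract}

\maketitle

\section{Introduction}

A non-Hermitian matrix $X$ with simple eigenvalues $\sigma_i$ has right and left eigenvectors, $X\rr_i=\sigma_i\rr_i$ and $\bm l_i^tX=\sigma_i\bm l_i^t$, which can be normalised by $\bm l_i^t\rr_j=\delta_{ij}$. Neither family is orthogonal in general. The defect is measured by the \emph{overlaps}
\[
\mathcal O_{ij}:=\langle\rr_j,\rr_i\rangle\langle\bm l_j,\bm l_i\rangle ,
\]
whose study for random matrices began with Chalker and Mehlig \cite{CM}. They control the response of the eigenvalues to perturbations and the correlations of their motion under matrix Brownian motion \cite{BD}.

For the complex Ginibre ensemble, the squared cosine of the angle between $\rr_i$ and $\rr_j$ is of order $1/(n|\sigma_i-\sigma_j|^2+1)$. This was shown by Benaych-Georges and Zeitouni \cite{BZ} and by Bourgade and Dubach \cite{BD}, using unitary invariance. Cipolloni, Erd\H os and Xu \cite{CEX} asked how general this law is. They proved the upper bound, up to a factor $n^\xi$ and uniformly in the spectrum, for matrices with i.i.d.\ entries. All these ensembles are of mean-field type: each coordinate interacts with all others with the same strength.

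We show that the law requires neither mean-field structure nor independence. Suppose that every row and column of $X$ has total variance one. Let $W^{-1/2}$ bound the entries if they are independent, or let $1/W$ bound their covariance matrix if they are jointly Gaussian. Under the precise conditions of Assumption~\ref{ass}, we prove that with very high probability
\begin{equation}\label{eq:intro}
\frac{|\mathcal O_{ij}|}{\sqrt{\mathcal O_{ii}\mathcal O_{jj}}}\le\frac{(\log n)^{100}}{W|\sigma_i-\sigma_j|^2+1}\qquad\text{for all }i,j .
\end{equation}
The dimension enters only through its logarithm. The result applies to band matrices in any spatial dimension, to randomly signed regular digraphs of any geometry, and to Gaussian matrices with long-range correlations. To our knowledge, no inverse-square bound was available for any of these classes.

We now explain the proof. As in \cite{CES,CEX}, an eigenvector with eigenvalue $z$ is viewed as a null vector of $X-z$. It is therefore detected by the regularised inverse $Q^z$ of $(X-z)^*(X-z)$, which is a block of the resolvent of the Hermitisation. In \cite{CEX} the overlap is bounded by the trace of $Q^{z_1}Q^{z_2}$, and this trace is estimated by combining a Gaussian flow with Green function comparison. Three obstacles arise in our setting.

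First, the trace is too large. When $W\ll n$, the relevant spectral window contains about $n/W$ singular values, so the trace loses this factor. We estimate the \emph{operator norm} of $(Q^{z_1})^{1/2}(Q^{z_2})^{1/2}$ instead. The two Hermitisations are placed in one Hermitian $4n\times4n$ matrix and coupled by an off-diagonal parameter $\mu$. The norm is less than $1/|\mu|$ exactly when the coupled matrix has as many positive as negative eigenvalues. We verify this at the start of a flow, and a Schatten norm potential shows that no eigenvalue ever crosses zero.

Second, without mean-field structure the Dyson equation can have many nearly unstable directions, even for one resolvent; see the discussion in \cite{HanB}. We never invert its stability operator. The spectral parameter is a full matrix, and it is updated by the current random self-energy. This makes the resolvent a martingale up to a small drift. The accumulated deviation from the deterministic characteristic is only $(\log n)^C/W$ in operator norm.

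Third, comparison with a Gaussian matrix is costly at the scale $1/W$. We avoid it by writing each entry as the terminal value of a martingale whose conditional variance grows at a \emph{deterministic} rate. The flow then has the second order structure of Brownian motion but ends at $X$ itself.

Several ingredients have precedents. Random characteristics, including a version with non-Gaussian martingales, are due to von Soosten and Warzel \cite{vSW}, and Henheik and Knowles \cite{HK} use a jump flow for Erd\H os--R\'enyi graphs. Martingales with deterministic predictable variation are the normal martingales of \cite{Em}. Keeping eigenvalues away from a threshold by a potential is the barrier method of \cite{BSS}. The covariance parameter $1/W$ is the quantity $v(X)^2$ of Bandeira, Boedihardjo and van Handel \cite{BBvH}, and the trace inequality \eqref{eq:three} follows an idea in \cite{BrvH}.

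We close with related work. The law of the diagonal overlaps was found for Ginibre matrices in \cite{BD,Fy} and shown to be universal in \cite{Os}. Overlap bounds for i.i.d.\ matrices are an input to the proof of hyperuniformity in \cite{CEK}. For general doubly stochastic variance profiles, Han obtained single-resolvent estimates at scale $W^{-1/5}$ \cite{HanA} and, in expectation and under Gaussianity and symmetry assumptions, at scale $W^{-1/2}$ \cite{HanB}. He also bounded the spectral radius \cite{HanC} and studied local statistics of Gaussian block band matrices \cite{HanD}.

\subsection*{Conventions and notations}
Throughout, $n$ is large and
\[
L:=(\log n)^3,\qquad \nu:=L^{-4}.
\]
An event holds \emph{with very high probability} if its probability is at least $1-n^{-D}$ for every fixed $D$ and all $n\ge n_0(D)$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $D$, but exponents written as $n^C$ are absolute. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_\hs$ for the Hilbert--Schmidt norm, $\preceq$ for the order of Hermitian matrices, and $B(x,y)=\ee_x^*B\ee_y$ for matrix entries. On $\C^n\oplus\C^n$ we use
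\[
\Pi:=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \Pi^\perp:=1-\Pi,\qquad J:=\Pi-\Pi^\perp .
\]

\section{Main results}

\begin{assumption}\label{ass}
The $n\times n$ random matrix $X$ is centred, $W\ge(\log n)^{100}$, and
\begin{equation}\label{eq:norm}
\|\E XX^*-1\|\le W^{-1},\qquad\|\E X^*X-1\|\le W^{-1},
\end{equation}
\begin{equation}\label{eq:cov}
\|\E X^2\|\le W^{-1},\qquad \E|\Tr XB|^2\le W^{-1}\|B\|_\hs^2\quad\text{for all }B\in\C^{n\times n}.
\end{equation}
Moreover, one of the following holds.
\begin{enumerate}
\item[(I)] The real and imaginary parts of the entries are all independent, and $|X_{uv}|\le W^{-1/2}$.
\item[(G)] The real and imaginary parts of the entries are jointly Gaussian.
\end{enumerate}
\end{assumption}

Real matrices are included. In case (I), condition \eqref{eq:cov} is automatic, and \eqref{eq:norm} says that the variance profile is doubly stochastic up to $1/W$. In both cases $W\le n+1$.

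\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, with very high probability, all pairs of unit right eigenvectors $\rr,\rr'$ of $X$, with eigenvalues $\sigma,\sigma'$, satisfy
\begin{equation}\label{eq:main}
\big(W|\sigma-\sigma'|^2+1\big)\,|\langle\rr,\rr'\rangle|^2\le(\log n)^{100}.
\end{equation}
The same holds for left eigenvectors. In particular, \eqref{eq:intro} holds if the spectrum is simple.
\end{theorem}

This is a special case of a statement about the entire pseudospectrum.

\begin{theorem}\label{thm:pseudo}
Under Assumption~\ref{ass}, the following holds with very high probability. For all $\eta\in[1/W,1]$, all $z_1,z_2\in\C$ and all unit vectors with $\|(X-z_i)\rr_i\|\le\eta$,
\begin{equation}\label{eq:pseudo}
|\langle\rr_1,\rr_2\rangle|^2\le(\log n)^{100}\frac{\eta}{|z_1-z_2|^2+\eta},\qquad |z_i|\le1+(\log n)^{50}\sqrt\eta .
\end{equation}
\end{theorem}

The second inequality is needed to cover all eigenvalues. For the spectral radius with independent entries, a better logarithmic power is proved in \cite{HanC}.

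\begin{remark}[Optimality]
Let $X$ be a direct sum of independent complex Ginibre matrices of size $W$. For two eigenvalues picked at random from one block, the Schur decomposition gives $|\langle\rr,\rr'\rangle|^2=|g|^2/(|g|^2+W|\sigma-\sigma'|^2)$, where $g$ is a standard complex Gaussian variable independent of $\sigma,\sigma'$ \cite{BZ,BD}. So the dependence of \eqref{eq:main} on $W$ and on the distance cannot be improved. We have not optimised the power of $\log n$.
\end{remark}

\begin{remark}[Examples]
Case (I) contains independent signs $\pm W^{-1/2}$ on the edges of \emph{any} $W$-regular digraph, and the centred, normalised Erd\H os--R\'enyi digraph with $W=np(1-p)$. For case (G), let $\mathcal V\subset\C^{n\times n}$ be a subspace invariant under a group of maps $B\mapsto U_1BU_2^*$ with $U_1,U_2$ unitary, acting irreducibly on each side. By Schur's lemma, the normalised standard complex Gaussian element of $\mathcal V$ satisfies \eqref{eq:norm}--\eqref{eq:cov} with $W=\dim\mathcal V/n$. Complex symmetric matrices are an example with $W=(n+1)/2$.
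\end{remark}

Unbounded entries are covered by truncation.

\begin{corollary}\label{cor}
Let $X_{uv}=\sqrt{s_{uv}}\,\chi_{uv}$, where $(s_{uv})$ is doubly stochastic and $s_{uv}\le1/w$ with $w\ge n^c$ for a fixed $c>0$. Suppose that the $\chi_{uv}$ are centred, have variance one and uniformly bounded moments of each order, and that all their real and imaginary parts are independent. Then, for each fixed $\xi>0$, the bound \eqref{eq:main} holds with very high probability with $w$ in place of $W$ and $n^\xi$ on the right.
\end{corollary}

For $w=n$ this recovers the main theorem of \cite{CEX} for real entries and for complex entries with independent real and imaginary parts.

\begin{remark}[Scope]
Non-Gaussian entries with dependent real and imaginary parts, which \cite{CEX} allows, are not covered here. Neither are deformations or variance profiles that violate \eqref{eq:norm}. For a particular well connected profile with $W\ll n$, the overlaps may be smaller than \eqref{eq:main}. We make no claim about their limiting distribution.
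\end{remark}

\section{Proof strategy: A two-resolvent bound in operator norm}

We first collect properties of the covariance operator. We then state the main technical result, Theorem~\ref{thm:2G}, derive the results of Section~2 from it, and describe the deterministic input to its proof.

\subsection{The covariance operator}
Write $X=\sum_{\alpha=1}^m\xi_\alpha A_\alpha$ with $m\le2n^2$, deterministic $A_\alpha\ne0$, and independent real $\xi_\alpha$ of mean zero and variance one. In case (G) the $\xi_\alpha$ are Gaussian. In case (I) each summand is the real or imaginary part of one entry. Define
\[
H_\alpha:=\begin{pmatrix}0&A_\alpha\\A_\alpha^*&0\end{pmatrix},\qquad
H^z(X):=\begin{pmatrix}0&X-z\\(X-z)^*&0\end{pmatrix},\qquad
\cS[B]:=\sum_\alpha H_\alpha BH_\alpha .
\]
In case (I) we have $H_\alpha^2=\|H_\alpha\|^2P_\alpha$ for a projection $P_\alpha$ onto two coordinates. Both $|\xi_\alpha|\|H_\alpha\|$ and $\|H_\alpha\|$ are then at most $W^{-1/2}$.

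\begin{lemma}\label{lem:S}
We have $\cS[1]\preceq2$, $\cS[JB]=-J\cS[B]$, $\cS[BJ]=-\cS[B]J$, and
\begin{gather}
\|\cS[ABA']\|^2\le\|B\|^2\,\|\cS[AA^*]\|\,\|\cS[A'^*A']\|,\label{eq:CS}\\
\sum_\alpha|\Tr H_\alpha B|^2\le\frac2W\|B\|_\hs^2,\qquad\|\cS[\bm u\bm v^*]\|\le\frac2W\|\bm u\|\|\bm v\|,\label{eq:S1}\\
\sum_y\cS[\ee_y\ff^*]^*\,\cS[\ee_y\ff^*]\preceq\frac2W\,\cS[\ff\ff^*].\label{eq:S2}
\end{gather}
In case (I),
\begin{equation}\label{eq:loc}
B_\alpha=P_\alpha B_\alpha P_\alpha,\quad\|B_\alpha\|\le b\|H_\alpha\|^2\quad\Longrightarrow\quad\Big\|\sum_\alpha B_\alpha\Big\|\le2b .
\end{equation}
\end{lemma}

\begin{proof}
The first claims follow from \eqref{eq:norm} and $JH_\alpha=-H_\alpha J$. The first bound in \eqref{eq:S1} follows from \eqref{eq:cov}. It says that the Gram matrix $(\Tr H_\alpha H_\beta)$ has norm at most $2/W$. This gives \eqref{eq:S2}, whose left side equals $\sum_{\alpha,\beta}(\Tr H_\alpha H_\beta)H_\alpha\ff\ff^*H_\beta$. The remaining bounds follow by testing against unit vectors and applying Cauchy--Schwarz in $\alpha$.
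\end{proof}

\subsection{The two-resolvent bound}
For $|z|\le4$ and $0<\ell\le1/4$, let $\epsilon=\epsilon(z,\ell)$ be the smallest positive solution of the first equation below, and define $\rho>0$ by the second:
\begin{equation}\label{eq:eps}
\epsilon(1+\epsilon-|z|^2)=\ell(1+\epsilon)^2,\qquad\rho^2:=\frac\ell\epsilon=\frac{1+\epsilon-|z|^2}{(1+\epsilon)^2}.
\end{equation}
By the intermediate value theorem $\epsilon\le32$. Thus $\ell\lesssim\rho^2\le1$, and also $\epsilon>|z|^2-1$. In the notation of \cite{CEX}, $\rho=\Im m^z(\mathrm i\eta)$ at $\eta=\ell/\rho$. Given $z_1,z_2$, we write $\epsilon_i,\rho_i$ for the corresponding values, $\rho_*:=\min\rho_i$, $\rho^*:=\max\rho_i$, and
\[
\gamma:=|z_1-z_2|^2+\epsilon_1\epsilon_2+\ell,\qquad Q_i:=\ell\big(\rho_i^2(X-z_i)^*(X-z_i)+\ell^2\big)^{-1}.
\]
We call $(z_1,z_2,\ell)$ \emph{admissible} if $L^{10}/W\le\ell\le1/4$ and either $|z_1|^2,|z_2|^2\le1+\sqrt\ell$, or $z_1=z_2$ and $|z_1|\le4$.

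\begin{theorem}\label{thm:2G}
Under Assumption~\ref{ass}, for each admissible $(z_1,z_2,\ell)$, with very high probability,
\begin{equation}\label{eq:2G}
\big\|Q_1^{1/2}Q_2^{1/2}\big\|^2\lesssim\frac{L^{10}}{\ell\gamma}.
\end{equation}
All constants are uniform in $(z_1,z_2,\ell)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
We use the following norm bound \cite[Theorem 1.4, Corollary 2.2]{BBvH}. Let $H$ be a centred Hermitian $d\times d$ matrix, and put $s^2=\|\E H^2\|$ and $v^2=\|\operatorname{Cov}H\|$. Suppose that $H$ is a sum of independent centred Hermitian matrices of norm at most $R$, or that it is Gaussian and $R=0$. Then with probability at least $1-de^{-u}$,
\[
\|H\|\le2s+C\big((vs)^{1/2}(\log d)^{3/4}+vu^{1/2}+R^{1/3}(su)^{2/3}+Ru\big).
\]
For $H=H^0(X)$ and $u=(\log n)^2$ this gives $\|X\|\le3$. Hence we may assume $|z_i|\le4$. We may also assume $\eta\le(\log n)^{-99}$, since otherwise \eqref{eq:pseudo} is trivial.

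By a union bound, \eqref{eq:2G} holds for all admissible triples with dyadic $\ell$ and $z_i\in n^{-2}(\mathbb Z+\mathrm i\mathbb Z)$. If $\rr_i$ is a unit vector with $\|(X-z_i)\rr_i\|\le\ell$, then $\|Q_i^{-1/2}\rr_i\|^2\le2\ell$. So for all these triples
\begin{equation}\label{eq:grid}
|\langle\rr_1,\rr_2\rangle|^2\le4\ell^2\big\|Q_1^{1/2}Q_2^{1/2}\big\|^2\lesssim L^{10}\ell/\gamma .
\end{equation}
Round $z_1,z_2$ towards the origin to the grid. This changes the residuals by at most $2n^{-2}\le\eta$. First apply \eqref{eq:grid} to the pair $(z_i,z_i)$ and the vectors $\rr_i,\rr_i$, with $\ell\sim L^{10}\eta$. We obtain $|z_i|^2-1<\epsilon_i\lesssim L^{10}\sqrt\eta$, which gives the second claim. It also shows that $(z_1,z_2,\ell)$ is admissible for $\ell\sim L^{21}\eta$. With this choice, \eqref{eq:grid} gives the first claim, because $L^{31}=(\log n)^{93}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
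Take $\eta=1/W$ in Theorem~\ref{thm:pseudo}, both for $X$ and for $X^*$, which also satisfies Assumption~\ref{ass}. The left side of \eqref{eq:intro} is the product of the normalised left and right scalar products. This proves Theorem~\ref{thm:main}.

For the corollary we may assume $\xi<c$. Truncate $\Re\chi_{uv}$ and $\Im\chi_{uv}$ at $n^{\xi/4}$ and recentre them. The resulting matrix $X'$ satisfies Assumption~\ref{ass} with $W=wn^{-\xi/2}/16$, and $\|X-X'\|\le1/W$ with very high probability. Now apply Theorem~\ref{thm:pseudo} to $X'$ with $\eta=1/W$.
\end{proof}

\subsection{The coupled Dyson equation}
Fix an admissible triple. We work on $\C^{2n}\oplus\C^{2n}$ and write $B_{ij}$, $i,j\in\{1,2\}$, for the $2n\times2n$ blocks of $B$. The symbols $J,\Pi,H_\alpha,P_\alpha$ also denote the direct sums of two copies. Put
\[
\rho:=\rho_1\oplus\rho_2,\qquad\wh H_\alpha:=\rho H_\alpha,\qquad\wh\cS[B]:=\sum_\alpha\wh H_\alpha B\wh H_\alpha ,
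\]
so that $\wh\cS[B]_{ij}=\rho_i\rho_j\cS[B_{ij}]$. For $t\in[0,1]$ define
\[
\ell_i:=\ell+(1-t)\rho_i^2,\qquad\ell_*:=\min\ell_i,\qquad\Lambda:=\ell_1\oplus\ell_2,\qquad\varkappa:=(1-t+\ell)^{-1}.
\]
We usually omit the argument $t$. We will repeatedly use that $\ell_i$ decreases in $t$ and that
\begin{equation}\label{eq:scales}
\ell_i\lesssim\rho_i^2\le\varkappa\ell_i,\qquad\varkappa\ge\tfrac12,\qquad\int_0^1\varkappa\,\mathrm dt\lesssim\log n,\qquad W\ell_*\ge L^{10}.
\end{equation}
Given a function $\mu_t\in\C$, the coupled Hermitisation is
\begin{equation}\label{eq:Kcirc}
K^\circ(t,X):=\begin{pmatrix}\rho_1H^{z_1}(X)+\ell_1J&-\mu_t\Pi\\-\bar\mu_t\Pi&\rho_2H^{z_2}(X)+\ell_2J\end{pmatrix}.
\end{equation}
The next lemma provides an approximate solution of its Dyson equation. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:M}
We have $\rho^*\sqrt\ell\lesssim\rho_*^2$. For each of the two values $\omega\in\{0,L^{-5}\sqrt{\ell/\gamma}\}$ there are an invertible Hermitian matrix $M$, whose $n\times n$ blocks are multiples of the identity, and an affine function $\mu_t$ such that, for all $t\in[0,1]$ and all $x$,
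\begin{gather}
\big\|M^{-1}+t\,\wh\cS[M]-K^\circ(t,0)\big\|\lesssim L^{-5}\ell_*,\label{eq:M1}\\
\|\rho M\|\lesssim1,\qquad\|\cS[M_{ii}]+J\|+|(M_{ii}-J)(x,x)|\lesssim\nu\ell_*/\ell_i,\label{eq:M2}\\
|\mu_0|\lesssim\omega,\qquad\mu_1\sim\omega\gamma .\label{eq:M3}
\end{gather}
In particular, $\mu_t\equiv0$ if $\omega=0$.
\end{lemma}

To connect \eqref{eq:Kcirc} with \eqref{eq:2G}, set $Y:=\bigoplus_i\rho_i(X-z_i)/\ell_i$. Let $Q_i(t)$ be defined as $Q_i$ with $\ell_i$ in place of the explicit factors $\ell$, and put
\[
U:=\begin{pmatrix}Y\\1\end{pmatrix}(1+Y^*Y)^{-1/2},\qquad
\Sigma:=\begin{pmatrix}0&\mu_tQ_1(t)^{1/2}Q_2(t)^{1/2}\\\bar\mu_tQ_2(t)^{1/2}Q_1(t)^{1/2}&0\end{pmatrix}.
\]
The two rows of $U$ correspond to the ranges of $\Pi^\perp$ and $\Pi$. Thus $U$ is an isometry that respects the index $i$. The Schur complement of the $\Pi^\perp$ block of $K^\circ$ is congruent to $1-\Sigma$, and the spectrum of $\Sigma$ is symmetric. Therefore
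\begin{gather}
K^\circ\text{ has $2n$ positive and $2n$ negative eigenvalues}\iff\|\Sigma\|<1,\label{eq:inertia}\\
\Lambda^{1/2}(K^\circ)^{-1}\Lambda^{1/2}=-\Pi^\perp+U(1-\Sigma)^{-1}U^*.\label{eq:schur}
\end{gather}
In view of \eqref{eq:M3}, our task is to prove \eqref{eq:inertia} at $t=1$.

\section{Martingale flow}

In this section we construct a flow from $0$ to $X$ along which the inverse of a corrected version of $K^\circ$ is almost a martingale. We then estimate a single step.

\subsection{Embedding the entries}

\begin{lemma}\label{lem:embed}
Let $\xi$ be a bounded real variable of mean zero and variance one, and let $N\ge1$. On a suitable space there is a martingale $\xi(j)=\E[\xi\mid\mathcal G_j]$, $0\le j\le N$, with $\xi(0)=0$ and $\xi(N)=\xi$, all of whose increments have conditional variance exactly $1/N$.
\end{lemma}

\begin{proof}
Realise $\xi$ as a function of a Brownian motion at time one, with filtration $(\mathcal B_u)$. Brownian martingales are continuous, so $\operatorname{Var}(\xi\mid\mathcal B_u)$ moves continuously from $1$ to $0$ as $u$ runs through $[0,1]$. Let $u_j$ be the first time it equals $1-j/N$, and let $\mathcal G_j:=\mathcal B_{u_j}$. By optional stopping, $\operatorname{Var}(\xi\mid\mathcal G_j)=1-j/N$. The law of total variance now gives the claim.
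\end{proof}

Let $N$ be a sufficiently large power of $n$, depending on $D$. In case (I), apply the lemma independently to each $\xi_\alpha$. In case (G), let $\xi_\alpha(j)$ be independent random walks with steps $\pm N^{-1/2}$. By the $L^1$ Berry--Esseen theorem \cite{Go}, they can be coupled with the Gaussians so that $\E|\xi_\alpha(N)-\xi_\alpha|\le N^{-1/2}$. In both cases, continue the processes beyond $j=N$ with independent steps $\pm N^{-1/2}$.

Put $h:=1/(mN)$. At each step $k=1,\dots,mN$, choose an independent uniform index $\alpha_k$ and advance the process with this index by one increment $\zeta_k$. Step $k$ corresponds to the time $t=kh$. Let $N_\alpha(k)$ count the choices of $\alpha$ up to step $k$, and set
\[
X_k:=\sum_\alpha\xi_\alpha(N_\alpha(k))A_\alpha .
\]
Let $\cF_k$ be generated by the chosen indices and by the filtrations of the processes up to their current positions. Write $\E_k:=\E[\,\cdot\mid\cF_{k-1}]$. Given $\cF_{k-1}$ and $\alpha_k$, the increment $\zeta_k$ has mean zero, variance $1/N$, and a third moment that we denote by $\kappa_k$. In case (G) we have $\kappa_k=0$, and in case (I)
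\begin{equation}\label{eq:jump}
|\zeta_k|\,\|H_{\alpha_k}\|\le2W^{-1/2},\qquad|\kappa_k|\,\|H_{\alpha_k}\|\le2W^{-1/2}/N .
\end{equation}
The counts $N_\alpha(k)$ are binomial, so $\E|\xi_\alpha(N_\alpha(mN))-\xi_\alpha(N)|^2\le N^{-1/2}$. By the Markov and Chernoff bounds, with probability at least $1-n^{-D-1}$,
\begin{equation}\label{eq:clock}
\|X_{mN}-X\|\le\ell,\qquad\max_{\alpha,k}|N_\alpha(k)-khN|\le N^{2/3}.
\end{equation}

\subsection{Self-correcting characteristics}
For each of the two values of $\omega$, let $\Theta_\alpha:=\wh H_\alpha M\wh H_\alpha M\wh H_\alpha$ and $\Delta_k:=\zeta_k\wh H_{\alpha_k}$. Define recursively
\begin{equation}\label{eq:flow}
K_0:=M^{-1}+\sum_\alpha(\E\xi_\alpha^3)\Theta_\alpha,\qquad
K_k:=K_{k-1}+\Delta_k+h\,\wh\cS[G_{k-1}]-\kappa_k\Theta_{\alpha_k},\qquad G_k:=K_k^{-1}.
\end{equation}
Both flows use the same noise. The distance from the coupled Hermitisation is
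\begin{equation}\label{eq:Ek}
\cE_k:=K_k-K^\circ(t,X_k)=\big(M^{-1}+t\wh\cS[M]-K^\circ(t,0)\big)+h\sum_{k'<k}\wh\cS[G_{k'}-M]+\mathcal C_k,
\end{equation}
where $\mathcal C_k:=\sum_\alpha(\E\xi_\alpha^3)\Theta_\alpha-\sum_{k'\le k}\kappa_{k'}\Theta_{\alpha_{k'}}$.

A tilde means conjugation by $\Lambda^{1/2}$ for resolvents and their differences, as in $\wt G=\Lambda^{1/2}G\Lambda^{1/2}$. It means conjugation by $\Lambda^{-1/2}$ for perturbations of $K$, as in $\wt\cE=\Lambda^{-1/2}\cE\Lambda^{-1/2}$. Accordingly we put $\wt\cS[B]:=\Lambda^{-1}\wh\cS[B]\Lambda^{-1}$.

We call $k$ \emph{good} if, for both values of $\omega$, the matrix $K_k$ has $2n$ positive and $2n$ negative eigenvalues and, for all $i,j,x,y$,
\begin{gather}
\|\cE_k\|\le\nu\ell_*,\qquad\|\wt G_k\|\le L,\label{eq:good1}\\
\|\cS[(G_k-M)_{ij}]\|\le\frac{L^2}{W\sqrt{\ell_i\ell_j}},\qquad|(G_k-M)_{ij}(x,y)|\le\frac{L}{\sqrt W(\ell_i\ell_j)^{1/4}}.\label{eq:good2}
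\end{gather}
Let $\tau$ be the first $k\le mN$ that is not good, and $\tau:=\infty$ if there is none. The flows are run only up to $\tau$.

\begin{lemma}\label{lem:apriori}
Let $k$ be good and write $G=G_k$. Then $\|\Sigma\|<1$ for the matrix $X_k$, all entries of $\rho G$ and of $G\Lambda G$ are $O(1)$, and
\begin{gather}
\|\cS[G_{ij}G_{ji}]\|\lesssim\ell_i^{-1},\qquad\|G_{ji}\ee_x\|^2\lesssim(\ell_i\ell_j)^{-1/2},\label{eq:ap1}\\
\wt\cS[\wt G^2]\preceq\rho^2\Lambda^{-1}+CL^{-1}\varkappa,\qquad\|\wt\cS[\wt G^4]\|\lesssim\varkappa .\label{eq:ap2}
\end{gather}
\end{lemma}

The point is that the factor $L$ from \eqref{eq:good1} does not appear in these bounds, and that the leading coefficient in \eqref{eq:ap2} is exact.

\begin{proof}
\emph{Step 1: Decomposition.} Let $G^\circ:=K^\circ(t,X_k)^{-1}$. Since $\|\wt G\|\|\wt\cE\|\le L\nu$, the matrices $K^\circ$ and $K_k$ have the same inertia, and $\|\wt G^\circ\|\le2L$. By \eqref{eq:inertia} and \eqref{eq:schur}, we get $\|\Sigma\|<1$ and $\|(1-\Sigma)^{-1}\|\le3L$. From $G=(1+G^\circ\cE)^{-1}G^\circ$ we also get
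\begin{equation}\label{eq:pert}
G^2\preceq2(G^\circ)^2,\qquad\wt G^2\preceq(1+CL\nu)(\wt G^\circ)^2,\qquad\pm(G-G^\circ)\preceq2\nu\ell_*(G^\circ)^2 .
\end{equation}
Write $G^\circ=\sG+\Gamma$, where $\sG=\sG_1\oplus\sG_2$ is the inverse of \eqref{eq:Kcirc} with $\mu_t=0$. By \eqref{eq:schur},
\[
\wt\sG=UU^*-\Pi^\perp,\qquad\wt\Gamma=U\Sigma(1-\Sigma)^{-1}U^*.
\]
In particular $\|\wt\sG\|\le1$ and $\wt\Gamma\wt\sG=\wt\Gamma\Pi$. The diagonal blocks of $\Sigma(1-\Sigma)^{-1}$ are those of $\Sigma^2(1-\Sigma^2)^{-1}\succeq\Sigma^2$. Hence
\begin{equation}\label{eq:Gamma}
0\preceq(\wt\Gamma^2)_{ii}\preceq9L^2\ell_i\Gamma_{ii},\qquad(\Gamma^2)_{ii}\preceq9L^2\ell_*^{-1}\Gamma_{ii}.
\end{equation}
Inserting this into the last bound of \eqref{eq:pert} gives
\begin{equation}\label{eq:compare}
\pm(G_{ii}-\sG_i-\Gamma_{ii})\preceq4\nu\ell_*\sG_i^2+\tfrac12\Gamma_{ii}.
\end{equation}

\emph{Step 2: The uncoupled resolvent.} For $\omega=0$ we have $\Gamma=0$. Then \eqref{eq:compare}, \eqref{eq:good2} and \eqref{eq:M2} give
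\begin{equation}\label{eq:uncoupled}
\begin{split}
\|\cS[\sG_i]+J\|&\lesssim\nu(\ell_*/\ell_i)\big(1+\ell_i\|\cS[\sG_i^2]\|\big),\\
|(\sG_i-J)(x,x)|&\lesssim\nu(\ell_*/\ell_i)^{1/2}\big(1+\ell_i\sG_i^2(x,x)\big).
\end{split}
\end{equation}
Since $J$ anticommutes with $H^z$, we have the Ward identity $2\ell_i\sG_i^2=J\sG_i+\sG_iJ$. Combining it with \eqref{eq:uncoupled} and Lemma~\ref{lem:S}, and absorbing the terms with $\sG_i^2$, we find
\begin{equation}\label{eq:ward}
\|\ell_i\cS[\sG_i^2]-1\|+|\ell_i\sG_i^2(x,x)-1|\lesssim\nu .
\end{equation}

\emph{Step 3: The coupling term.} The matrix $\sG$ does not depend on $\omega$. By \eqref{eq:compare}, we have $0\preceq\Gamma_{ii}\preceq2(G_{ii}-\sG_i)+8\nu\ell_*\sG_i^2$. Using \eqref{eq:good2}, \eqref{eq:M2}, \eqref{eq:uncoupled} and \eqref{eq:ward}, we conclude that
\begin{equation}\label{eq:mass}
\|\cS[\Gamma_{ii}]\|\lesssim\nu\ell_*/\ell_i,\qquad\Gamma_{ii}(x,x)\lesssim\nu(\ell_*/\ell_i)^{1/2}.
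\end{equation}

\emph{Step 4: Conclusion.} By \eqref{eq:pert} and \eqref{eq:Gamma},
\[
\sum_jG_{ij}G_{ji}\preceq C\sG_i^2+CL^2\ell_*^{-1}\Gamma_{ii},\qquad
\sum_j\ell_jG_{ij}G_{ji}\preceq C\ell_i\sG_i^2+CL^2\Gamma_{ii}.
\]
Insert \eqref{eq:ward} and \eqref{eq:mass}. The first inequality gives the first bound in \eqref{eq:ap1}, and the second bound there when $\ell_j=\ell_*$. The second inequality bounds the entries of $G\Lambda G$. It also gives $\|G_{ji}\ee_x\|^2\lesssim1/\ell_j$, which covers the case $\ell_j\ge\ell_i$. The entries of $\rho G$ are bounded by \eqref{eq:M2} and \eqref{eq:good2}.

Next, \eqref{eq:ward}, \eqref{eq:Gamma} and \eqref{eq:mass} give
\[
\wt\cS[\wt\sG^2]=\rho^2\Lambda^{-1}+O(\nu\varkappa),\qquad\|\wt\cS[\wt\Gamma^2]\|\lesssim L^{-2}\varkappa .
\]
Since $(\wt G^\circ)^2\preceq(1+L^{-1})\wt\sG^2+(1+L)\wt\Gamma^2$, the first bound in \eqref{eq:ap2} follows from \eqref{eq:pert}. Finally,
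\[
\wt G^2=\wt\sG^2+\wt\Gamma\Pi+\wt G^\circ\wt\Gamma+B\wt G^\circ\quad\text{with}\quad\|B\|\lesssim L^2\nu .
\]
Therefore $\wt G^4\preceq C\big(\wt\sG^2+\Pi\wt\Gamma^2\Pi+L^2\wt\Gamma^2+(\wt G^\circ)^2\big)$. As $\wt\cS[\Pi\wt\Gamma^2\Pi]=\Pi^\perp\wt\cS[\wt\Gamma^2]\Pi^\perp$, the second bound in \eqref{eq:ap2} follows.
\end{proof}

\subsection{One step of the flow}
In the next lemma we write $G=G_{k-1}$, drop the index $k$ from $\alpha,\zeta,\kappa,\Delta$, and evaluate all scales at step $k-1$.

\begin{lemma}\label{lem:step}
Let $k-1$ be good. Then $K_k$ has the same inertia as $K_{k-1}$, and
\[
G_k=G-GTG,\qquad T=\Delta+T'+O(n^C/N).
\]
Here $T'=0$ in case (G). In case (I), $T'$ is Hermitian and $T'=\rho B$ with $B=P_\alpha BP_\alpha$ and $\|B\|\lesssim\zeta^2\|H_\alpha\|^2$. Moreover, for every $\cF_{k-1}$-measurable matrix $A$,
\begin{equation}\label{eq:step}
\|\E_kT\|\lesssim\frac{hL\sqrt\varkappa}{W},\qquad\E_k|\Tr T_{ij}A|^2\lesssim\frac{h(\rho_i\wedge\rho_j)^2}{W}\|A\|_\hs^2 .
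\end{equation}
\end{lemma}

\begin{proof}
Put $T(V):=V(1+GV)^{-1}$, so that $(K_{k-1}+V)^{-1}=G-GT(V)G$. Note that $\|G\|\le n^2$. In case (I), let $g:=P_\alpha GP_\alpha$. Lemma~\ref{lem:apriori} gives $\|g\rho\|\lesssim1$, and so $\|g\Delta\|\lesssim|\zeta|\|H_\alpha\|\lesssim W^{-1/2}$. In case (G), let $g:=G$, so that $\|g\Delta\|\le n^CN^{-1/2}$. In both cases
\begin{equation}\label{eq:series}
T(\Delta)=\sum_{r\ge0}(-1)^r\Delta(g\Delta)^r .
\end{equation}
The correction $V':=h\wh\cS[G]-\kappa\Theta_\alpha$ has norm at most $n^C/N$. Hence $K_{k-1}+s(\Delta+V')$ is invertible for $0\le s\le1$, and the inertia is preserved. For $T:=T(\Delta+V')$ we have
\[
T-T(\Delta)=(1+\Delta G)^{-1}V'\big(1+G(\Delta+V')\big)^{-1}=V'+O\big(n^CN^{-1}(|\zeta|+N^{-1})\big).
\]
This proves the stated form of $T$, with $T':=T(\Delta)-\Delta$ in case (I). The last error has conditional expectation $O(n^CN^{-3/2})$, which is negligible compared with $h/W$.

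Take the conditional expectation of $T(\Delta)+V'$. The term $r=0$ in \eqref{eq:series} has mean zero. The term $r=1$ has mean $-h\wh\cS[G]$ and is cancelled. In case (G) the terms with $r\ge2$ are $O(n^CN^{-3/2})$. In case (I), the term $r=2$ combines with $-\kappa\Theta_\alpha$ to give $\kappa(\wh H_\alpha g\wh H_\alpha g\wh H_\alpha-\Theta_\alpha)$. By \eqref{eq:jump} and \eqref{eq:good2}, its norm is at most
\[
C|\kappa|\,\|H_\alpha\|^3\,\|P_\alpha\rho(G-M)\rho P_\alpha\|\lesssim N^{-1}\|H_\alpha\|^2LW^{-1}\sqrt\varkappa .
\]
The terms with $r\ge3$ have total norm $O(W^{-1}\zeta^2\|H_\alpha\|^2)$. Averaging over $\alpha$ with \eqref{eq:loc} proves the first bound in \eqref{eq:step}.

For the second bound, the contribution of $\Delta$ is controlled by \eqref{eq:S1}, and that of the error $O(n^C/N)$ is negligible. Since $T'$ is Hermitian, $\|T'_{ij}\|\lesssim(\rho_i\wedge\rho_j)\zeta^2\|H_\alpha\|^2$. Its contribution is therefore at most
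\[
Ch(\rho_i\wedge\rho_j)^2W^{-1}\sum_\alpha\|H_\alpha\|^2\|P_\alpha AP_\alpha\|_\hs^2 .
\]
The sum is at most $2\|A\|_\hs^2$, because $\sum_\alpha\|H_\alpha\|^2P_\alpha\preceq2$.
\end{proof}

\section{Closing the bootstrap: Proof of Theorem \ref{thm:2G}}

We show that no condition in \eqref{eq:good1}--\eqref{eq:good2} can be the first to fail. We use the matrix Freedman inequality \cite[Corollary 1.3]{Tr}. If $Y_k$ are $d\times d$ martingale differences with $\|Y_k\|\le R$, and both $\sum\E_kY_kY_k^*$ and $\sum\E_kY_k^*Y_k$ have norm at most $s^2$, then
\begin{equation}\label{eq:freedman}
\P\Big(\Big\|\sum Y_k\Big\|\ge u\Big)\le2d\exp\Big(-\frac{u^2/2}{s^2+Ru/3}\Big).
\end{equation}
In particular, $\|\sum Y_k\|\lesssim(s+R)\log n$ with a failure probability that allows a union bound over all steps and entries.

\subsection{Initial condition and local laws}

\begin{lemma}\label{lem:init}
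The step $k=0$ is good. Moreover, $\|\wt G_0\|\le4$, and both $\|\cS[(G_0-M)_{ij}]\|$ and the entries of $(G_0-M)_{ij}$ are $O(W^{-1}(\rho_i\rho_j)^{-1/2})$.
\end{lemma}

\begin{proof}
In case (G) we have $\mathcal C_0=0$ and $G_0=M$. In case (I) we have $\mathcal C_0=\rho B$, where $B$ is a sum of terms supported on $P_\alpha$ and of norm $O(W^{-1/2}\|H_\alpha\|^2)$. So $\|B\|\lesssim W^{-1/2}$ by \eqref{eq:loc}. If $\alpha$ belongs to an entry $X_{uv}$ with $u\ne v$, then $P_\alpha MP_\alpha$ commutes with $\Pi$. The corresponding term therefore only connects the positions $u$ and $n+v$. It follows that each row of $B$ has Euclidean norm $O(1/W)$. In the identity
\[
G_0-M=-(M\rho)B(1+M\rho B)^{-1}M,
\]
the matrix $M\rho$ has at most four nonzero entries in each row, all bounded. The columns of $M$ with index $j$ have norm $O(1/\rho_j)$. So the entries of $(G_0-M)_{ij}$ are $O(1/(W\rho_j))$, and by Hermiticity also $O(1/(W\rho_i))$. The bound for $\cS[(G_0-M)_{ij}]$ follows from \eqref{eq:loc}. These bounds imply \eqref{eq:good2}.

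In both cases $\|\mathcal C_0\|\lesssim\rho^*W^{-1/2}\lesssim L^{-5}\rho_*^2$. With \eqref{eq:M1} this gives $\|\cE_0\|\lesssim L^{-5}\ell_*$. At $t=0$ and $X_0=0$, equation \eqref{eq:eps} gives $Q_i(0)=1$. So $\|\Sigma\|=|\mu_0|\lesssim L^{-5}$, and the remaining claims follow from \eqref{eq:inertia} and \eqref{eq:schur}.
\end{proof}

\begin{proposition}\label{prop:local}
With probability at least $1-n^{-D-1}$, the bounds \eqref{eq:good2} hold for all $k\le\tau\wedge mN$.
\end{proposition}

\begin{proof}
Fix $k$. By Lemma~\ref{lem:step}, $G_{k\wedge\tau}-G_0$ is the sum over the steps up to $k\wedge\tau$ of the drifts $-G(\E T)G$ and the martingale differences $-G(T-\E T)G$, where $\E T$ denotes the conditional mean. Each of these steps starts from a good time. Since the $\ell_i$ decrease, we may replace them by their values at step $k$ in the final bounds. Note that $\sum h\varkappa\lesssim\log n$ and $\sum h\sqrt\varkappa\lesssim1$. The initial value is covered by Lemma~\ref{lem:init}.

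\emph{Averaged bound.} By \eqref{eq:CS}, \eqref{eq:ap1} and \eqref{eq:step}, the total drift of $\cS[G_{ij}]$ is $O(LW^{-1}(\ell_i\ell_j)^{-1/2})$. An increment of $\cS[G_{ij}]$ is, up to sign, the sum of the four terms $F=\cS[G_{ii'}T_{i'j'}G_{j'j}]$. For a unit vector $\ff$, we use \eqref{eq:step}, then \eqref{eq:S2}, and then \eqref{eq:good1} and \eqref{eq:ap1}:
\begin{align*}
\E\|F^*\ff\|^2&=\sum_y\E\big|\Tr T_{i'j'}G_{j'j}\cS[\ee_y\ff^*]G_{ii'}\big|^2
\lesssim\frac{h\rho_{j'}^2}{W}\|G_{j'j}\|^2\sum_y\|\cS[\ee_y\ff^*]G_{ii'}\|_\hs^2\\
&\lesssim\frac{h\rho_{j'}^2}{W^2}\|G_{j'j}\|^2\,\ff^*\cS[G_{ii'}G_{i'i}]\ff\lesssim\frac{h\varkappa L^2}{W^2\ell_i\ell_j}.
\end{align*}
The adjoint $F^*$ has the same form, so the same bound holds for $\E\|F\ff\|^2$. Centring only decreases these quantities.

In case (G) the increments are $O(n^CN^{-1/2})$. In case (I), up to a negligible error, $(GTG)_{ij}$ is a sum of boundedly many terms $O(W^{-1/2})\,G_{ii'}\ee_x\ee_y^*G_{j'j}$. By \eqref{eq:S1} and \eqref{eq:ap1}, the increments of $\cS[G_{ij}]$ are bounded by
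\[
CW^{-3/2}(\ell_i\ell_j\ell_*^2)^{-1/4}\lesssim W^{-1}(\ell_i\ell_j)^{-1/2}.
\]
Hence \eqref{eq:freedman} bounds the martingale by $CL(\log n)^{3/2}W^{-1}(\ell_i\ell_j)^{-1/2}$. This is smaller than the bound required in \eqref{eq:good2}.

\emph{Entrywise bound.} By \eqref{eq:ap1} and \eqref{eq:step}, the total drift of $G_{ij}(x,y)$ is at most
\[
CLW^{-1}(\ell_i\ell_j\ell_*^2)^{-1/4}\lesssim W^{-1/2}(\ell_i\ell_j)^{-1/4}.
\]
The conditional variance of an increment is at most
\[
C\sum_{i',j'}\frac{h\rho_{i'}\rho_{j'}}{W}\|G_{i'i}\ee_x\|^2\|G_{j'j}\ee_y\|^2\lesssim\frac{h\varkappa}{W\sqrt{\ell_i\ell_j}}.
\]
The increments are again negligible in case (G). In case (I), the entries of $G\rho$ are bounded, and $\Delta+T'$ is $\rho$ times a matrix of norm $O(W^{-1/2})$ supported on $P_\alpha$. So the increments are $O(W^{-1/2}/\rho_j)$, and by Hermiticity also $O(W^{-1/2}/\rho_i)$. By \eqref{eq:scales} they are $O(W^{-1/2}(\ell_i\ell_j)^{-1/4})$. Now \eqref{eq:freedman} bounds the martingale by $C(\log n)^{3/2}W^{-1/2}(\ell_i\ell_j)^{-1/4}$, which suffices.
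\end{proof}

\begin{proposition}\label{prop:E}
With probability at least $1-2n^{-D-1}$, we have $\|\cE_k\|\le\nu\ell_*$ for all $k\le\tau\wedge mN$.
\end{proposition}

\begin{proof}
The first term in \eqref{eq:Ek} is $O(L^{-5}\ell_*)$ by \eqref{eq:M1}. The second involves only good times. By \eqref{eq:good2} it is $O(L^2W^{-1}\sum h\varkappa)=O(L^{-7}\ell)$.

It remains to bound $\mathcal C_k$ in case (I). Let $b_\alpha$ be the sum of the conditional third moments of the first $N$ increments of $\xi_\alpha(\cdot)$. The $b_\alpha$ are independent, and $|b_\alpha|\|H_\alpha\|\le2W^{-1/2}$. Expanding $\xi_\alpha(N)^3$ and using that the conditional variances are deterministic, we find $\E b_\alpha=\E\xi_\alpha^3$.

The matrices $(\E b_\alpha-b_\alpha)\Theta_\alpha$ are supported on $P_\alpha$ and have norm $O(W^{-1/2}\|H_\alpha\|^2)$. By \eqref{eq:loc}, the sum of their squares is $O(W^{-2})$. So \eqref{eq:freedman} bounds their sum by $CW^{-1}\log n$. The difference between this sum and $\mathcal C_k$ involves $|N-N_\alpha(k)|$ third moments for each $\alpha$. By \eqref{eq:jump}, \eqref{eq:clock} and \eqref{eq:loc}, its norm is at most
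\[
C\rho^*W^{-1/2}(1-t+N^{-1/3})\lesssim L^{-5}\ell_*,
\]
where we used $\rho^*\sqrt\ell\lesssim\rho_*^2$. Altogether $\|\cE_k\|\lesssim L^{-5}\ell_*$.
\end{proof}

\subsection{The operator norm}
The local laws cannot detect a single eigenvalue of $K_k$ approaching zero, because its eigenvector may be spread over far more than $W$ coordinates. The next estimate rules this out.

\begin{proposition}\label{prop:norm}
With very high probability, $\|\wt G_{\tau\wedge mN}\|\le L$ for both values of $\omega$.
\end{proposition}

\begin{proof}
Let $p$ be an even integer with $p\sim\log n$, and put $\Phi_k:=\Tr\wt G_k^p$. Fix a step $k\le\tau$. Write $A:=\wt G_{k-1}$, $\Phi:=\Phi_{k-1}$ and $Z:=\wt G_k-A$. We will use that $\Tr|A|^a\le\Phi+4n$ for $0\le a\le p$.

\emph{The increment.} Since $\Lambda$ decreases by $h\rho^2$ in each step, Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:Z}
Z=-A\wt TA-\frac h2\big(\rho^2\Lambda^{-1}A+A\rho^2\Lambda^{-1}\big)+O\big(n^Ch(h+\|T\|)\big).
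\end{equation}
Split $Z=Z_1+Z_2$ with $Z_1:=-A\wt\Delta A$, so that $Z_2=-A\wt T'A+O(n^C/N)$. In case (I), Lemma~\ref{lem:apriori} gives $\|A\Lambda^{-1/2}P_\alpha\|^2=\|P_\alpha G\Lambda GP_\alpha\|\lesssim1$. Hence $\wt T'A^2\wt T'\preceq C\varkappa\zeta^4\|H_\alpha\|^4P_\alpha$. Using \eqref{eq:ap2}, \eqref{eq:jump} and \eqref{eq:loc}, we obtain in both cases
\begin{equation}\label{eq:Zmom}
\|Z\|\lesssim W^{-1/2},\qquad\E_kZ_1^2\preceq Ch\varkappa A^2,\qquad\E_kZ_2^2\preceq Ch\varkappa W^{-1}(A^2+1).
\end{equation}

\emph{Expansion.} We have
\[
\Phi_k=\Phi+p\Tr A^{p-1}Z+\mathcal H(Z)+\mathcal R,\qquad\mathcal H(Z):=\frac p2\sum_{a=0}^{p-2}\Tr A^aZA^{p-2-a}Z,
\]
where $\mathcal R$ collects the words with at least three factors $Z$. For $r\ge2$ and nonnegative integers $a_1,\dots,a_r$ with sum $a$,
\begin{equation}\label{eq:three}
|\Tr A^{a_1}Z\cdots A^{a_r}Z|\le\|Z\|^{r-2}\Tr|A|^aZ^2 .
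\end{equation}
To see this, write each $A^{a_i}$ as $|A|^{a_i}$ times a unitary commuting with $A$. By the three lines theorem, the supremum of the left side over such unitaries is log-convex in the real exponents $(a_1,\dots,a_r)$. It is therefore largest when one exponent equals $a$ and the others vanish. In that case \eqref{eq:three} is the Cauchy--Schwarz inequality.

There are $\binom pr$ words with $r$ factors $Z$. So \eqref{eq:Zmom} and \eqref{eq:three} give
\[
\E_k|\mathcal R|\lesssim p^3W^{-1/2}h\varkappa(\Phi+4n).
\]
The quadratic form $\mathcal H$ is nonnegative, because $x\mapsto x^p$ is convex. Therefore
\[
\mathcal H(Z)\le(1+W^{-1/2})\mathcal H(Z_1)+(1+W^{1/2})\mathcal H(Z_2).
\]
By \eqref{eq:Zmom} and \eqref{eq:three}, replacing $\E_k\mathcal H(Z)$ by $\E_k\mathcal H(Z_1)$ costs at most $Cp^2W^{-1/2}h\varkappa(\Phi+4n)$.

\emph{Cancellation.} We have
\begin{align*}
\E_k\mathcal H(Z_1)&=\frac{ph}2\sum_{a=0}^{p-2}\Tr A^{a+2}\wt\cS[A^{p-a}]\\
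&\le ph\Tr A^p\,\wt\cS[A^2]+\frac{p^2h}{2}\Tr|A|^{p-1}\wt\cS[|A|^3].
\end{align*}
The first term comes from $a=0$ and $a=p-2$. For the other values of $a$, work in an eigenbasis of $A$. There the trace is a sum over pairs of eigenvalues with symmetric nonnegative weights, and we use $x^by^c+x^cy^b\le x^{p-1}y^3+x^3y^{p-1}$ for $x,y\ge0$, $b,c\ge3$ and $b+c=p+2$.

By \eqref{eq:Z}, \eqref{eq:step} and $\|A\|\le L$,
\[
p\,\E_k\Tr A^{p-1}Z=-ph\Tr A^p\rho^2\Lambda^{-1}+O\big(phL^{-1}\varkappa(\Phi+4n)\big).
\]
By \eqref{eq:ap2}, the main term here cancels the leading part of $ph\Tr A^p\wt\cS[A^2]$. Moreover, $2|A|^3\preceq A^2+A^4$ and \eqref{eq:ap2} give $\|\wt\cS[|A|^3]\|\lesssim\varkappa$. Hence
\[
\E_k\Phi_k\le\Phi+Cph\varkappa\big(L^{-1}(\Phi+4n)+p\Tr|A|^{p-1}\big).
\]

\emph{Conclusion.} Put $y:=p\log n$ and $\Psi_k:=\Phi_k+4ny^p$. Since $|x|^{p-1}\le(x^p+y^p)/y$, we get
\[
\E_k\Psi_k\le\big(1+Cph\varkappa/\log n\big)\Psi_{k-1}.
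\]
By \eqref{eq:scales} and Lemma~\ref{lem:init}, it follows that $\E\Psi_{\tau\wedge mN}\le8ne^{Cp}y^p$. Markov's inequality bounds the probability of $\|\wt G_{\tau\wedge mN}\|>L$ by $8n(e^Cy/L)^p$. As $y/L\lesssim1/\log n$, this is smaller than any power of $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2G}]
By Lemma~\ref{lem:init}, $\tau\ge1$. On the event $\tau<\infty$, Lemma~\ref{lem:step} shows that $K_\tau$ has the required inertia. Propositions~\ref{prop:local}, \ref{prop:E} and \ref{prop:norm} show that all other conditions also hold at $\tau$, outside an event of probability $O(n^{-D-1})$. Outside this event, therefore, $\tau=\infty$ and the last step is good.

At $t=1$ we have $\ell_i=\ell$. Lemma~\ref{lem:apriori} gives $\mu_1\|Q_1^{1/2}Q_2^{1/2}\|<1$ for the matrix $X_{mN}$. For the nonzero value of $\omega$ we have $\mu_1\sim L^{-5}\sqrt{\ell\gamma}$, so \eqref{eq:2G} holds for $X_{mN}$. Finally, $\|X_{mN}-X\|\le\ell$ by \eqref{eq:clock}. This implies $Q_i(X)\preceq3Q_i(X_{mN})$, which transfers \eqref{eq:2G} to $X$.
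\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:M}}\label{app}

Put $\delta:=|z_1-z_2|$, $\epsilon^*:=\max\epsilon_i$, $p_i:=1+\epsilon_i$ and $a_i:=p_i-|z_i|^2=\rho_i^2p_i^2$. Then $p_i\sim1$ and $\rho_*^2=\ell/\epsilon^*$. We first claim that
\begin{equation}\label{eq:A1}
\epsilon^*\lesssim\sqrt\gamma,\qquad\rho^*\sqrt\ell\lesssim\rho_*^2,\qquad(\rho^*)^2\ell\lesssim\rho_*^2\gamma .
\end{equation}
If $z_1=z_2$, this is clear from $\ell\lesssim\rho_i^2$. Otherwise $\epsilon_i(\epsilon_i-\sqrt\ell)\le\ell p_i^2$, so that $\epsilon^*\lesssim\sqrt\ell\lesssim\rho_*^2$. This gives the first two bounds. Moreover $|a_1-a_2|\lesssim\delta+\sqrt\ell$, and hence $(\rho^*)^2\lesssim\rho_*^2+\delta$. The third bound follows because $\delta\sqrt\ell\le\gamma$. In particular,
\begin{equation}\label{eq:A2}
\omega\rho^*\lesssim L^{-5}\rho_*,\qquad\omega(\delta+\epsilon^*)\lesssim L^{-5}\sqrt\ell,\qquad\omega^2\big(\delta^2+\epsilon^*+(\rho^*)^2\big)\lesssim L^{-10}\rho_*^2 .
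\end{equation}

\emph{Definition of $M$.} Reorder the coordinates so that the range of $\Pi^\perp$ comes first. A block constant matrix is then a $2\times2$ array of $2\times2$ matrices in the index $i$. Let $Z:=\diag(z_1,z_2)$, $\epsilon:=\diag(\epsilon_1,\epsilon_2)$, and
\[
q:=\begin{pmatrix}1&\omega\\\omega&1\end{pmatrix},\quad P:=q+\epsilon,\quad R:=q^{-1}-Z^*P^{-1}Z,\quad c:=P^{-1}(P-ZqZ^*)P^{-1},\quad\beta:=R-c .
\]
We define $M$ by
\[
M^{-1}=\begin{pmatrix}-\rho P\rho&-\rho Z\\-Z^*\rho&R\end{pmatrix},\qquad\text{that is,}\qquad
M=\begin{pmatrix}-\rho^{-1}c\rho^{-1}&-\rho^{-1}P^{-1}Zq\\-qZ^*P^{-1}\rho^{-1}&q\end{pmatrix}.
\]
We also set $\mu_t:=-\beta_{12}-(1-t)c_{12}$. Then $|\mu_0|=|R_{12}|\lesssim\omega$.

\emph{The matrix $c$.} With $w:=1-z_1\bar z_2$ and $d:=p_1p_2-\omega^2\sim1$, direct multiplication gives
\[
d^2c_{11}=p_2^2a_1-2\omega^2p_2\Re w+\omega^2a_2,\qquad d^2c_{12}=\omega\big(p_1p_2w+\omega^2\bar w-p_2a_1-p_1a_2\big),
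\]
and the symmetric formula for $c_{22}$. Furthermore,
\begin{equation}\label{eq:A3}
2\Re w=\delta^2+a_1+a_2-\epsilon_1-\epsilon_2,\qquad|w|\lesssim\delta+(\rho^*)^2+\epsilon^*.
\end{equation}
By \eqref{eq:A2}, we obtain
\begin{equation}\label{eq:A4}
|c_{ii}-\rho_i^2|\lesssim L^{-10}\rho_*^2,\qquad|c_{12}|\lesssim\rho_* .
\end{equation}
The off-diagonal entries of $qZ^*P^{-1}$ are $O(\omega)$, and $\omega\rho^*\lesssim\rho_*$. Together with \eqref{eq:A4}, this gives $\|\rho M\|\lesssim1$.

Since $\rho_*^2/\rho_i^2\le\ell_*/\ell_i$, the diagonal entries of $M_{ii}-J$ are $O(L^{-10}\ell_*/\ell_i)$. By \eqref{eq:norm} and \eqref{eq:cov}, all other contributions to $\cS[M_{ii}]+J$ are $O(1/(W\rho_i))$. This is also $O(L^{-10}\ell_*/\ell_i)$, by \eqref{eq:scales}. This proves \eqref{eq:M2}.

\emph{The matrix $\beta$.} We have $\beta_{12}=-\omega/(1-\omega^2)+\omega(1-\bar w)/d-c_{12}$. Inserting the formula for $c_{12}$ gives
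\[
\frac{\mu_1}{\omega}=\frac{p_1p_2-1}{(1-\omega^2)d}+\frac{2p_1p_2\Re w-p_2a_1-p_1a_2}{d^2}
\]
for $\omega\ne0$. Using \eqref{eq:A3} and $\epsilon_ia_i=\ell p_i^2$, we arrive at a sum of nonnegative terms:
\begin{equation}\label{eq:A5}
\mu_1=\frac{\omega}{d^2}\Big[p_1p_2\big(\delta^2+\epsilon_1\epsilon_2+\ell(p_1+p_2)\big)+\frac{\omega^2(p_1p_2-1)^2}{1-\omega^2}\Big]\sim\omega\gamma .
\end{equation}
The last relation uses $\epsilon^*\lesssim\sqrt\gamma$. This proves \eqref{eq:M3}. The identity \eqref{eq:A5} is the source of the inverse-square law.

The $(i,i)$ entries of $Rq=1-Z^*P^{-1}Zq$ and $Pc=1-ZqZ^*P^{-1}$ are complex conjugates. Substituting $R=\beta+c$ and $P=q+\epsilon$ and taking real parts, we get $\beta_{ii}-\omega\mu_1=\epsilon_ic_{ii}$. By \eqref{eq:A4} and \eqref{eq:A5}, it follows that $|\beta_{ii}-\ell|\lesssim L^{-10}\ell$.

\emph{The Dyson equation.} By \eqref{eq:norm}, \eqref{eq:cov} and $\|\rho M\|\lesssim1$,
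\[
M^{-1}+t\,\wh\cS[M]=\begin{pmatrix}-\rho\big(\epsilon+(1-t)q\big)\rho&-\rho Z\\-Z^*\rho&\beta+(1-t)c\end{pmatrix}+O(W^{-1}).
\]
The displayed matrix differs from $K^\circ(t,0)$ in two places. The upper left corner has the off-diagonal entries $-(1-t)\omega\rho_1\rho_2$. The diagonal of the lower right corner differs by $\beta_{ii}-\ell+(1-t)(c_{ii}-\rho_i^2)$. Both are $O(L^{-5}\ell_*)$ by the bounds above. This proves \eqref{eq:M1}. \qed

\begin{thebibliography}{99}
\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo, R. van Handel, \emph{Matrix concentration inequalities and free probability}, Invent. Math. 234 (2023); arXiv:2108.06312.
\bibitem{BSS} J. Batson, D. A. Spielman, N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).
\bibitem{BZ} F. Benaych-Georges, O. Zeitouni, \emph{Eigenvectors of non normal random matrices}, Electron. Commun. Probab. 23 (2018).
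\bibitem{BD} P. Bourgade, G. Dubach, \emph{The distribution of overlaps between eigenvectors of Ginibre matrices}, Probab. Theory Related Fields 177 (2020).
\bibitem{BrvH} T. Brailovskaya, R. van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. 34 (2024).
\bibitem{CM} J. T. Chalker, B. Mehlig, \emph{Eigenvector statistics in non-Hermitian random matrix ensembles}, Phys. Rev. Lett. 81 (1998).
\bibitem{CEK} G. Cipolloni, L. Erd\H os, O. Kolupaiev, \emph{The eigenvalues of i.i.d. matrices are hyperuniform}, arXiv:2602.17628.
\bibitem{CES} G. Cipolloni, L. Erd\H os, D. Schr\"oder, \emph{Mesoscopic central limit theorem for non-Hermitian random matrices}, arXiv:2210.12060.
\bibitem{CEX} G. Cipolloni, L. Erd\H os, Y. Xu, \emph{Optimal decay of eigenvector overlap for non-Hermitian random matrices}, arXiv:2411.16572.
\bibitem{Em} M. \'Emery, \emph{On the Az\'ema martingales}, S\'eminaire de Probabilit\'es XXIII, Springer, 1989.
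\bibitem{Fy} Y. V. Fyodorov, \emph{On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles}, Comm. Math. Phys. 363 (2018).
\bibitem{Go} L. Goldstein, \emph{Bounds on the constant in the mean central limit theorem}, Ann. Probab. 38 (2010).
\bibitem{HanA} Y. Han, \emph{The circular law for random band matrices: improved bandwidth for general models}, arXiv:2410.16457.
\bibitem{HanB} Y. Han, \emph{The circular law for non-Hermitian random band matrices up to bandwidth $N^{2/3+c}$}, arXiv:2508.18143.
\bibitem{HanC} Y. Han, \emph{Spectral radius concentration for inhomogeneous random matrices with independent entries}, arXiv:2501.01079.
\bibitem{HanD} Y. Han, \emph{Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices}, arXiv:2612.04018.
\bibitem{HK} J. Henheik, A. Knowles, \emph{Bernoulli flow for Erd\H os--R\'enyi graphs}, arXiv:2609.15566.
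\bibitem{Os} M. Osman, \emph{Universality for diagonal eigenvector overlaps of non-Hermitian random matrices}, arXiv:2409.16144.
\bibitem{vSW} P. von Soosten, S. Warzel, \emph{Random characteristics for Wigner matrices}, arXiv:1906.10677.
\bibitem{Tr} J. A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. 16 (2011).
\end{thebibliography}

\end{document}
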